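\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mpc}{Mp^{\mathrm c}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rea}{\mathcal{R}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\half}{\tfrac12}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On the Self-adjointness of Symplectic Dirac Operators}
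\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, on any compact symplectic manifold of dimension at least four,
the symplectic Dirac operator has infinite deficiency indices for a $C^1$-open
and dense set of connections. It is thus generically neither essentially
self-adjoint nor Fredholm. The same holds for $C^2$-generic metrics in a
K\"ahler class. We prove a subelliptic estimate on K\"ahler manifolds of
negative holomorphic sectional curvature and on Anosov surfaces. There the
kernel on the space of all smooth spinor fields is finite dimensional, whilst
every complex number is an $L^2$ eigenvalue of infinite multiplicity. We show
that the operator is essentially self-adjoint on Hermitean symmetric spaces of
compact type, and stably so on positively curved two-spheres.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the symplectic Dirac operator as an operator on a
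Hilbert space. Symplectic spinors go back to Kostant \cite{Kos}, and the Dirac
operator $D$ which acts on them to K.~Habermann \cite{Hab,HH}. Cahen, Gutt and
Rawnsley \cite{CGR} used $\Mpc$-structures to define $D$ on every symplectic
manifold. The operator is symmetric, but it is not elliptic, the spinor bundle
has infinite rank, and Clifford multiplication is unbounded. The usual reasons
for a Dirac operator on a compact manifold to be essentially self-adjoint and
Fredholm are therefore absent. Any spectral theory or index theory for $D$ has
to begin by deciding whether these two properties hold.

Most of what is known is obtained from a compatible almost complex structure,
which grades the spinors by their polynomial degree. Cahen, Gutt, La Fuente
Gravy and Rawnsley \cite{CGLR} proved that the kernel of $D$ on spinor fields of
bounded degree is finite dimensional, and computed the polynomial kernel on
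$\C P^n$. Hermitean symmetric spaces were studied by Brasch, Habermann and
Habermann \cite{BHH}, surfaces and flag manifolds by Korman \cite{Kor}, and more
general homogeneous spaces recently by Ciubotaru, Liu, Mehdi and Prudhon
\cite{CLMP}. Essential self-adjointness is the subject of the thesis of Nita
\cite{Nit}, which presents an induction on the degree in support of a positive
answer.

We show that the answer is negative, and generically so. Our main result,
Theorem \ref{thm:generic}, applies to every compact symplectic manifold of
dimension at least four. It states that $D$ has infinite deficiency indices for
an open dense set of symplectic connections in the $C^1$ topology, whatever the
$\Mpc$-structure. For these connections $D$ has infinitely many self-adjoint
extensions, and neither its minimal nor its maximal realisation is Fredholm.
The theorem also holds within the unitary connections of \cite{CGR,CGLR}, and
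within the Levi-Civita connections of a K\"ahler class, with the $C^2$ topology
on metrics.

The proof rests on a third order differential equation for curves in the
manifold, which plays for $D$ the part that the geodesic equation plays for the
Riemannian Dirac operator. Its solutions, the characteristics, may reach
infinite speed in finite time. Theorem \ref{thm:escape} shows that a robust form
of this behaviour forces infinite deficiency indices. In Section
\ref{sec:generic} we produce it by closing up a characteristic and then making
the closed characteristic attracting.

The same equation governs the kernel. If no null characteristic is bounded, $D$
satisfies a subelliptic estimate (Theorem \ref{thm:sub}). The finiteness theorem
of \cite{CGLR} then holds with no restriction on the degree, although the space
of $L^2$ harmonic spinors is infinite dimensional. The last part of the paper
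shows that this happens for all K\"ahler metrics of negative holomorphic
sectional curvature and all Anosov surfaces. It also proves essential
self-adjointness on Hermitean symmetric spaces of compact type, and for an open
set of connections on $S^2$ (Theorems \ref{thm:kahler} and \ref{thm:surface}).
So the restriction on the dimension in the main theorem is necessary. Since our
conclusion is opposite to that of \cite{Nit}, Section \ref{sec:example} checks
it on hyperbolic surfaces by an independent elementary computation.

Several of our tools come from other subjects. The relation between
self-adjointness and completeness of a Hamiltonian flow, for scalar operators on
closed manifolds, was raised by Colin de Verdi\`ere and Le Bihan \cite{CL}.
Escape functions are used in related problems by Colin de Verdi\`ere \cite{CdV}
and Taira \cite{Tai}, and our construction in Theorem \ref{thm:sub} adapts an
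argument of Ma\~n\'e \cite{Man}. Control theory is used in \cite{LRR} to perturb
the Poincar\'e map of a geodesic flow slightly. We need large changes of that
map, and obtain them by the saturation method of Jurdjevic and Kupka \cite{JK}.

\section{Symplectic Dirac operators and their characteristics}

\subsection{Definition of the operator}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$,
and let $(V,\Omega)$ be a symplectic vector space of the same dimension. We
follow \cite{CGR,CGLR}, with $\hbar=1$, but we use the Schr\"odinger picture.
The group $\Mpc$ is a connected central extension of $Sp(V,\Omega)$ by $U(1)$,
acting unitarily on $L^2(\R^n)$. Clifford multiplication $cl(u)$, $u\in V$, is
skew-symmetric on the Schwartz space, and $[cl(u),cl(u')]=i\Omega(u,u')$.

Fix an $\Mpc$-structure and an $\Mpc$-connection. The latter amounts to a linear
connection $\nabla$ with $\nabla\omega=0$, together with a $U(1)$-connection. A
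\emph{smooth spinor field} is a smooth section of the associated bundle whose
fibre is the Schwartz space. The \emph{symplectic Dirac operator} is
\[
D\psi=\sum_a Cl(e_a)\nabla_{e^a}\psi,\qquad \omega(e_a,e^b)=\delta_a^b,
\]
where $e_a$ is a local frame. We always assume that the torsion vector
$\sum_aT^\nabla(e_a,e^a)$ vanishes. Then $D$ is symmetric on smooth spinor
fields for the $L^2$ product given by the Liouville measure \cite{HH,CGR}. We
write $\Dbar$ for its closure and $D^*$ for its adjoint.

The \emph{deficiency indices} are the dimensions of $\ker(D^*\mp i)$. They are
equal, because the map $\psi(y)\mapsto\psi(-y)$ of $L^2(\R^n)$ commutes with
$\Mpc$ and anticommutes with Clifford multiplication. They vanish precisely when
$D$ is essentially self-adjoint.

\begin{remark}
Given a positive compatible almost complex structure $J$, the polynomial valued
spinor fields are dense in the smooth ones, so they define the same closure. If
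$\nabla J=0$, the second Dirac operator $D_J$ is conjugate to $D$ by
multiplication by $i^q$ in degree $q$. All our results thus apply to $D_J$ too.
\end{remark}

\subsection{The principal symbol}

We write $b^{W}$ for the Weyl quantisation of $b$. Our sign for the Poisson
bracket is such that $i[b_1^W,b_2^W]$ has leading symbol $\{b_1,b_2\}$. Put
$\ell_u(v)=\Omega(v,u)$, and identify $V$ with $T^*\R^n$ in such a way that
$cl(u)=i\ell_u^W$. Then $\{\ell_u,\ell_{u'}\}=\Omega(u,u')$, and
$X\in\mathfrak{sp}(V,\Omega)$ acts on spinors by $iq_X^W$, where
$q_X(v)=\half\Omega(Xv,v)$.

A \emph{frame chart} is an oriented chart of $M$ together with a section of the
$\Mpc$-structure over it. After multiplication by the square root of the
Liouville density, a spinor field becomes a function of
$(x,y)\in\R^{2n}\times\R^n$. The corresponding phase space has coordinates
$(x,\xi,v)\in T^*\R^{2n}\times V$. We give $x,v,\xi$ the weights $0,1,2$.

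For a vector field $Z$, the Weyl symbol of $-i\nabla_Z$ is the sum of
\[
\pi_Z=\xi(Z)+q_{\Gamma(Z)}(v)
\]
and a function of $x$, where $\Gamma$ is the connection form. So the Weyl symbol
of $D$ is $p+p_1$, where
\[
p=-\sum_a\ell_{e_a}\pi_{e^a}=\pi_v
\]
has weight $3$ and $p_1$ is linear in $v$ and independent of $\xi$. The
$U(1)$-connection only enters $p_1$.

Adding a tensor $A$ to $\nabla$ adds $\half\omega(A(v)v,v)$ to $p$. The
torsion-free symplectic connections form an affine space over the symmetric
$3$-tensors, so exactly one of them gives the same $p$ as $\nabla$. \emph{In all
formulas below, $\nabla$, $\pi_Z$ and the curvature $R$ refer to this
torsion-free connection.}

Define a tangent vector $w$ by $\pi_Z=\omega(Z,w)$. The phase spaces of the
frame charts then glue together to give the symplectic manifold
\[
\X=TM\oplus TM=\{(x,v,w)\},\qquad\text{on which}\quad p=\omega(v,w).
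\]
For a function $h$ and vector fields $Y,Z$ on $M$ we have
\begin{equation}\label{eq:brackets}
\begin{gathered}
\{\pi_Y,h\}=Yh,\qquad \{\ell_Y,\ell_Z\}=\omega(Y,Z),\qquad
\{\pi_Y,\ell_Z\}=\ell_{\nabla_YZ},\\
\{\pi_Y,\pi_Z\}=\pi_{[Y,Z]}+\half\omega(R(Y,Z)v,v).
\end{gathered}
\end{equation}

\subsection{The characteristics}

Let $H_p=\{p,\cdot\}$. Using (\ref{eq:brackets}) in a frame which is parallel at
the point considered, we find that the integral curves of $H_p$ are the
solutions of
\begin{equation}\label{eq:char}
\dot x=v,\qquad \nabla_tv=w,\qquad \nabla_tw=F(v),
\end{equation}
where $F$ is defined by
\begin{equation}\label{eq:F}
\omega(Z,F(v))=\half\omega(R(v,Z)v,v)\qquad\text{for all }Z.
\end{equation}

\begin{definition}
A solution of (\ref{eq:char}) is a \emph{characteristic}. It is \emph{null} if
it lies in the smooth hypersurface $\Sigma=\{p=0\}$ of $\X\setminus0$, the
complement of the zero section.
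\end{definition}

Homogeneity will always refer to the dilations
$\rho\cdot(x,v,w)=(x,\rho v,\rho^2w)$, which multiply the symplectic form of
$\X$ by $\rho^2$. Choose a positive compatible almost complex structure $J$, let
$g=\omega(\cdot,J\cdot)$, and put
\[
\lambda=(|v|^4+|w|^2)^{1/4}.
\]
The field $H_p$ raises the degree of homogeneity by one. So $\lambda^{-1}H_p$
commutes with the dilations and induces a flow on the compact manifold
$\Sigma_1=\Sigma/\R_+$. The involution $\iota(x,v,w)=(x,-v,w)$ reverses $H_p$.

\subsection{A symbolic calculus for spinor fields}

In a frame chart put $\langle z\rangle=(1+|v|^4+|\xi|^2)^{1/4}$. Let $S^m$ be
the space of smooth functions on $\X$ satisfying, in every frame chart and
locally uniformly in $x$,
\[
|\partial_x^\alpha\partial_v^\beta\partial_\xi^\gamma b|\le
C_{\alpha\beta\gamma}\langle z\rangle^{m-|\beta|-2|\gamma|}.
\]
A smooth homogeneous function of degree $m$ on $\X\setminus0$ will be viewed as
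an element of $S^m$ by cutting it off near the zero section.

Let $H^s$, with norm $\|\cdot\|_s$, be the Sobolev space of spinor fields for
the weight $\langle z\rangle^s$ (see \cite[Chapter 2]{Ler}). For
$s\in4\mathbb{N}$ it is defined locally by
$y^\alpha\partial_y^\beta\partial_x^\gamma\psi\in L^2$ for
$|\alpha|+|\beta|+2|\gamma|\le s$, and for other $s$ by interpolation and
duality. Thus $H^0=L^2$, the inclusion $H^1\subset L^2$ is compact, and
$\bigcap_sH^s$ is the space of smooth spinor fields. An operator has
\emph{order $m$} if it is bounded from $H^s$ to $H^{s-m}$ for every $s$.

\begin{proposition}\label{prop:calc}
There is a linear map $\Op$ sending $S^m$ to operators of order $m$, real
symbols to symmetric operators, and $1$ to $\Id$. In any frame chart $\Op(b)$
agrees with $b^W$ up to order $m-2$. For $b\in S^m$ and $b'\in S^{m'}$:
\begin{itemize}
\item[(i)] $\Op(b)\Op(b')-\Op(bb')$ has order $m+m'-2$, and $D-\Op(p)$ has order $1$;
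\item[(ii)] $i[D,\Op(b)]-\Op(H_pb)$ has order $m-1$;
\item[(iii)] if $m\le2$ and $b\ge0$, then $\Op(b)\ge-C$.
\end{itemize}
All bounds are uniform on bounded sets of symbols.
\end{proposition}

\begin{proof}
In a single chart these are statements of the Weyl calculus
\cite[Sections 18.5, 18.6]{Hor} for the slowly varying temperate metric
\[
dx^2+\langle z\rangle^{-2}dv^2+\langle z\rangle^{-4}d\xi^2,
\]
whose Planck function is $\langle z\rangle^{-2}$. In particular (iii) is the
sharp G\aa rding inequality. Set $\Op(b)=\sum\chi_j\,b^W\chi_j$, where the
$\chi_j(x)$ are supported in frame charts and $\sum\chi_j^2=1$. It remains to
compare the quantisations in two charts. By pseudo-locality in $x$, it is enough
to do so near one point.

The change of chart is $\psi\mapsto|\det d\phi|^{1/2}U(x)\psi(\phi(x))$, with
$\phi$ orientation preserving and $U(x)\in\Mpc$. Since $\Mpc$ is connected, it
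agrees near the point with $T_1$, where the $T_t$ are operators of the same form
with
\[
T_0=\Id,\qquad i\partial_tT_t=(k_t+c_t)^WT_t,\qquad k_t=\xi(Z_t)+q_{X_t}(v),
\]
and $Z_t,X_t,c_t$ are compactly supported functions of $x$. The $T_t$ and their
inverses are bounded on $H^s$, visibly for $s\in4\mathbb{N}$ and hence for all
$s$. The Hamiltonian flow of $k_t$ commutes with the dilations, so it preserves
$S^m$, and at time one it is the transition map of $\X$. If $b_t$ is the image
of $b$ under this flow, then
\[
\partial_t\bigl(T_t^{-1}b_t^WT_t\bigr)
=T_t^{-1}\bigl(i[(k_t+c_t)^W,b_t^W]-\{k_t,b_t\}^W\bigr)T_t
\]
has order $m-2$. Hence $T_1b^WT_1^{-1}-b_1^W$ has order $m-2$.
\end{proof}

\section{Deficiency indices and the dynamics of characteristics}

\subsection{A bound for finite deficiency indices}

\begin{lemma}\label{lem:abstract}
Let $D$ be a symmetric operator whose deficiency indices are both equal to
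$d<\infty$. Let $T$ be bounded and self-adjoint, let $\kappa>0$, and suppose that
\begin{equation}\label{eq:pos}
2\Im\langle TD\varphi,\varphi\rangle\ge\kappa\langle T\varphi,\varphi\rangle
\end{equation}
on the domain of $D$. Then there is a constant $C$ with the following property.
If $\tau\ge C$, any subspace of the domain on which
\[
\langle T\psi,\psi\rangle\ge\tfrac14\|\psi\|^2\qquad\text{and}\qquad
\|D\psi\|\le C^{-1}\tau\|\psi\|
\]
has dimension at most $C\tau d$.
\end{lemma}

\begin{proof}
The inequality (\ref{eq:pos}) extends to the domain of $\Dbar$. Write
$[\psi]=\langle T\psi,\psi\rangle$ and $\tau'=\tau+\kappa$. Expanding, we get
\[
[(\Dbar+i\tau)\varphi]-[(\Dbar-i\tau')\varphi]
=(\tau+\tau')\bigl(2\Im\langle T\Dbar\varphi,\varphi\rangle-\kappa[\varphi]\bigr)\ge0 .
\]
Choose a self-adjoint extension $\widetilde D$ and put
$U=(\widetilde D+i\tau)(\widetilde D-i\tau')^{-1}$. We have shown that
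$[U\psi]\ge[\psi]$ on the range of $\Dbar-i\tau'$, which has codimension $d$. So
$[U^N\psi]\ge[\psi]$ on a subspace of codimension at most $Nd$.

For $\tau\ge\kappa$ and real $|E|\le\tau$ we have
$(E^2+\tau^2)/(E^2+\tau'^2)\le1-2\kappa/5\tau$. The spectral theorem then gives,
for $\psi$ in that subspace and in the domain of $D$,
\[
[\psi]\le\|T\|\,\|U^N\psi\|^2\le
\|T\|\bigl(e^{-2N\kappa/5\tau}\|\psi\|^2+\tau^{-2}\|D\psi\|^2\bigr).
\]
Take $C$ large and $N$ the integer part of $C\tau$. The right hand side is less
than $\frac14\|\psi\|^2$ whenever $\psi\ne0$ and
$\|D\psi\|\le C^{-1}\tau\|\psi\|$. So the subspace in the statement meets a
subspace of codimension at most $Nd$ trivially.
\end{proof}

\subsection{Escape functions}

\begin{definition}
An \emph{escape function} is a smooth real function $a$ on $\X\setminus0$,
homogeneous of degree one and positive at some point of $\Sigma$, such that
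\[
H_pa>0\quad\text{on}\quad\Sigma\cap\{a\ge0\}.
\]
\end{definition}

Along a null characteristic starting in $\{a>0\}$ we then have
$\dot a\ge ca^2$, so the characteristic goes to infinity in finite time.

\begin{theorem}\label{thm:escape}
If there is an escape function, the deficiency indices of $D$ are infinite.
\end{theorem}

\begin{proof}
For small $\delta>0$ the set $\{a\ge0,\ p^2\le\delta a^6\}$ is close to
$\Sigma\cap\{a\ge0\}$ modulo dilations, so $H_pa\ge c\lambda^2$ on it. On the
same set $H_p(p^2/a^6)\le0$ where $a>0$, and $H_p(a/\lambda)>0$ where
$a/\lambda\le2\epsilon$, if $\epsilon$ is small. Let $\chi_1$ increase from $0$
to $1$ on $[\epsilon,2\epsilon]$, let $\chi_2$ decrease from $1$ to $0$ on
$[\delta/2,\delta]$, and put
\[
\chi=\chi_1(a/\lambda)\,\chi_2(p^2/a^6).
\]
Then $\chi$ is homogeneous of degree zero and $H_p\chi\ge0$. On its support, $a$
is comparable to $\lambda$ and $H_pa\ge ca^2$. For small $\epsilon$ it equals
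$1$ on a non-empty open cone.

Let $\zeta$ increase from $0$ to $1$ on $[1,2]$, and put
$G(s)=\int_1^s\zeta(t)t^{-2}dt$. Then $s^2G'(s)=\zeta(s)\ge G(s)$ and
$G(\infty)\ge\half$. For $r\ge1$ set $b_r=\chi\,G(a/r)$. We have
\[
H_pb_r\ge c\,\chi\,G'(a/r)\,a^2/r\ge cr\,b_r .
\]
The $b_r$ are bounded in $S^0$. As $r\le a$ on their support, the non-negative
symbols $H_pb_r-crb_r$ are bounded in $S^1$. Proposition \ref{prop:calc} gives
\[
i[D,\Op(b_r)]\ge cr\Op(b_r)-C_0
\]
with $C_0$ independent of $r$. Fix $r$ so that $\kappa=cr$ satisfies
$C_0/\kappa\le\frac18$. Then $T=\Op(b_r)-C_0/\kappa$ satisfies (\ref{eq:pos}).

We now construct large subspaces on which $T$ is positive. In one frame chart,
choose a real symbol $e$ with $\max e>1$, compactly supported in the interior of
the cone $\{\chi=1\}$. Put $e_\rho(z)=e(\rho^{-1}\cdot z)$. The substitution
$y=\rho y'$ turns $e_\rho^W$ into the semiclassical Weyl quantisation of $e$ on
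$\R^{3n}$, with parameter $\rho^{-2}$. By the Weyl law \cite[Chapter 9]{DS}, its
eigenfunctions with eigenvalue at least $1$ span a space of dimension at least
$c'\rho^{6n}$ for large $\rho$.

Each $\psi$ in this space is $e_\rho^W\psi'$ with $\|\psi'\|\le\|\psi\|$.
Multiplying by a fixed cut-off function of $x$ changes $\psi$ by
$O(\rho^{-\infty})\|\psi\|$ in every $H^s$, and makes it a smooth spinor field
on $M$. The symbols $\rho^ke_\rho$ are bounded in $S^k$ for every $k$, and
$(b_r-G(\infty))e_\rho=O(\rho^{-1})$ in $S^0$. Hence
\[
\|D\psi\|\le C_1\rho^3\|\psi\|,\qquad
\|\Op(b_r)\psi-G(\infty)\psi\|\le C_1\rho^{-1}\|\psi\| ,
\]
and $\langle T\psi,\psi\rangle\ge\frac14\|\psi\|^2$ for large $\rho$. If the
deficiency indices were finite, Lemma \ref{lem:abstract} with
$\tau=CC_1\rho^3$ would give $\rho^{6n}=O(\rho^3)$, which is false.
\end{proof}

\subsection{A subelliptic estimate}

A characteristic is \emph{bounded} if $\lambda$ is bounded on its maximal
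interval of definition.

\begin{theorem}\label{thm:sub}
Suppose that no null characteristic is bounded. Then
\begin{equation}\label{eq:sub}
\|\psi\|_1\le C(\|D\psi\|+\|\psi\|)
\end{equation}
for all smooth spinor fields. For every $z\in\C$ the operator $\Dbar-z$ has
closed range and finite dimensional kernel, and $\ker(D^*-z)$ is infinite
dimensional. In particular the smooth harmonic spinor fields form a finite
dimensional space, and the $L^2$ ones an infinite dimensional space.
\end{theorem}

\begin{proof}
Let $\phi_\tau$ be the flow of $\lambda^{-1}H_p$ on $\Sigma$. By compactness of
$\Sigma_1$ there is $T$ such that each $z\in\Sigma$ has
$\lambda(\phi_\tau z)>2\lambda(z)$ for some $|\tau|\le T$. So the maximum of
$\lambda(\phi_\tau z)$ over $|\tau|\le kT$ is at least $2^k\lambda(z)$, and it
is attained within $T$ of an end point. For a large $k$, independent of $z$,
this gives $\lambda(\phi_{kT}z)+\lambda(\phi_{-kT}z)>2\lambda(z)$. Put
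\[
a(z)=\int_0^{kT}\bigl(\lambda(\phi_\tau z)-\lambda(\phi_{-\tau}z)\bigr)d\tau ,
\]
and extend $a$ to a homogeneous function on $\X\setminus0$. The last inequality
says that $H_pa>0$ on the whole of $\Sigma$. Since $a\circ\iota=-a$ on $\Sigma$,
the function $a$ is positive somewhere, so it is an escape function.

For a large constant $C$ we have $H_pa+Cp^2\lambda^{-4}\ge c\lambda^2$ on
$\X\setminus0$. Up to operators of order zero,
$\Op(p^2\lambda^{-4})=D\Op(\lambda^{-4})D$ and $\Op(\lambda^2)=\Op(\lambda)^2$.
Moreover $\Op(\lambda^{-1})\Op(\lambda)-\Id$ has order $-2$. Proposition
\ref{prop:calc} thus gives
\[
c'\|\psi\|_1^2\le\langle i[D,\Op(a)]\psi,\psi\rangle+C'(\|D\psi\|^2+\|\psi\|^2).
\]
The first term on the right is at most $C''\|D\psi\|\,\|\psi\|_1$, and
(\ref{eq:sub}) follows.

The domain of $\Dbar$ is therefore compactly embedded in $L^2$, so every
$\Dbar-z$ has closed range and finite dimensional kernel. The index of these
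semi-Fredholm operators does not depend on $z$
\cite[Chapter IV, Section 5]{Kat}. It is $-\infty$ at $z=i$ by Theorem
\ref{thm:escape}.
\end{proof}

\subsection{First integrals}

\begin{proposition}\label{prop:esa}
Suppose that there is a smooth positive function $E$ on $\Sigma$, homogeneous of
positive degree, with $H_pE=0$. Then $D$ is essentially self-adjoint.
\end{proposition}

\begin{proof}
Taking a power and extending, we may assume that $E$ is positive and homogeneous
of degree one on $\X\setminus0$. Then $H_pE=qp$, with $q$ smooth and homogeneous
of degree $-1$. Let $\zeta\in C_c^\infty(\R)$ equal $1$ near $0$, and put
$\Theta_r=\Op(\zeta(E/r))$. These operators map $L^2$ to smooth spinor fields
and tend strongly to $\Id$ as $r\to\infty$. The symbols
$q_r=r^{-1}q\,\zeta'(E/r)$ are bounded in $S^{-2}$, and by Proposition
\ref{prop:calc}
\[
i[D,\Theta_r]=\Op(q_r)D+K_r
\]
with $K_r$ uniformly of order $-1$. If $\psi$ is in the domain of $D^*$, it
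follows that $D\Theta_r\psi$ is bounded in $L^2$. The graph of $\Dbar$ is weakly
closed, so $\psi$ is in the domain of $\Dbar$.
\end{proof}

\section{Generic connections}\label{sec:generic}

In this section $n\ge2$. We consider three spaces:
\begin{itemize}
\item $\M_1$, the torsion-free symplectic connections on $(M,\omega)$, with the
$C^1$ topology;
\item $\M_2$, the connections with vanishing torsion vector which preserve
$\omega$ and a given positive compatible $J$, with the $C^1$ topology;
\item $\M_3$, the K\"ahler forms in a given class on a compact K\"ahler manifold
$(M,J)$, each with its Levi-Civita connection, with the $C^2$ topology.
\end{itemize}
By (\ref{eq:char}) and (\ref{eq:F}), the function $p$ and the field $H_p$ on
$\X$ vary continuously, for the topology of locally uniform convergence, with
the element of $\M_i$. We write $v^\perp$ for the $\omega$-orthogonal of $v$.

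\subsection{Perturbations along a closed curve}

Let $\gamma$ be an embedded closed curve in $M$. We use tubular coordinates,
with normal vector $\nu$, and extend the unit tangent of $\gamma$ to a unit
vector field $e$.

\begin{lemma}\label{lem:perturb}
Fix an element of $\M_i$. Let $d\in\{1,2\}$, and let $\sigma$ be a smooth
function on the normal bundle of $\gamma$ which is a homogeneous polynomial of
degree $d$ on each fibre. There are perturbations in $\M_i$ for which the change
of $\omega$ is $O(|\nu|^{d+1})$, the change $A$ of the torsion-free connection
is $O(|\nu|^d)$, and
\[
\omega(A(e)e,e)=\sigma(\nu)+O(|\nu|^{d+1}).
\]
For $d=2$ they can be taken arbitrarily small. For $d=1$ they can be taken of
size at most $C\sup_{|\nu|=1}|\sigma|$, with $C$ independent of $\gamma$.
\end{lemma}

\begin{proof}
Let $\chi_\delta=\chi(|\nu|/\delta)$ be a cut-off function equal to $1$ near
$\gamma$. In $\M_1$ and $\M_2$ we add $\chi_\delta\sigma B$ to the connection,
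where $B$ is a tensor of the permitted kind with $\omega(B(e)e,e)=1$.

In $\M_1$ we take $\omega(B(\cdot)\cdot,\cdot)=g(e,\cdot)^{\otimes3}$. In $\M_2$,
$B$ must take values in $\mathfrak u(n)$ and satisfy $\sum_aB(e_a)e^a=0$. We may
prescribe $B(e)$ so that $B(e)e=-Je$. If $e'$ is a unit vector orthogonal to $e$
and $Je$, the remaining freedom in $B(e')Je'-B(Je')e'$ covers the whole tangent
space, so the trace condition can be met. We take the solution $B$ of least
norm, which is smooth and uniformly bounded.

In $\M_3$ we add $i\partial\bar\partial(\chi_\delta\varphi)$ to $\omega$, with
$\varphi$ homogeneous of degree $d+3$ in $\nu$. To leading order,
$\omega(A(e)e,e)$ is a non-zero constant times the imaginary part of
$(e-iJe)^2(e+iJe)\varphi$. Derivatives along $e$ do not lower the order of
vanishing on $\gamma$, so the leading term is a non-zero constant times
$\partial_{Je}^3\varphi$. The vector $Je$ is normal to $\gamma$, and we find
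$\varphi$ by integrating $\sigma$ three times in that direction.

The size of the perturbation is controlled by the $C^1$ norm of
$\chi_\delta\sigma B$ or the $C^4$ norm of $\chi_\delta\varphi$. For $d=2$ this
is $O(\delta)$. For $d=1$, the terms in which all derivatives are normal and
fall on $\chi_\delta\sigma$ or $\chi_\delta\varphi$ are bounded by
$C\sup_{|\nu|=1}|\sigma|$, and all others are $O(\delta)$.
\end{proof}

The curvature $R(v,Z)$ changes by $(\nabla_vA)(Z)-(\nabla_ZA)(v)$ and terms
quadratic in $A$. Let $v$ be a positive multiple of $e$ along $\gamma$. Then
(\ref{eq:F}) has the following consequences.
\begin{itemize}
\item[(P1)] If $d=1$, then $\omega$ and $\nabla$ are unchanged along $\gamma$,
and $\omega(Z,F(v))$ changes by $-\half|v|^3\sigma(Z)$.
\item[(P2)] If $d=2$, a characteristic lying over $\gamma$ remains a
characteristic. Its linearised equation is changed by adding the quadratic
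Hamiltonian $\half|v|^3\sigma(\eta)$, where $\eta$ is the variation of $x$.
\end{itemize}
For (P2), note that $\nabla A=0$ along $\gamma$, so $\nabla^2A$ is symmetric
there and vanishes when one of its directions is $v$.

\subsection{Closing a characteristic}

Fix $\epsilon>0$. A \emph{control} is a smooth time-dependent vector field $u$
on $M$ with $|u|<\epsilon$. A \emph{path} is a solution in $\Sigma$, on a
compact time interval, of
\begin{equation}\label{eq:forced}
\begin{gathered}
\dot x=v,\qquad\nabla_tv=w,\qquad\nabla_tw=F(v)+f,\\
f=\lambda^{-1}|v|^2\bigl(|v|^2u-g(u,Jv)Jv\bigr),
\end{gathered}
\end{equation}
for some control $u$. The force $f$ lies in $v^\perp$, so $p$ is conserved. We
have $|f|\le\epsilon|v|^3$, and $u\mapsto f$ is onto $v^\perp$ when $v\neq0$. If
$z(t)$ is a path, so are $\rho\cdot z(\rho t)$ and $\iota z(-t)$.

Call a time \emph{free} if $v,w,f$ are linearly independent at that time. The
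zeros of $v$ on a path are isolated, and $\dim v^\perp\ge3$. So an arbitrarily
small change of the control in a given interval makes first $v,w$, and then
$v,w,f$, independent at some time in that interval.

\begin{lemma}\label{lem:joint}
Suppose that a path has a free time in the interior of its interval. Then any
two points of $\Sigma$ close enough to its end points are joined by a nearby
path, whose control has been changed only near the free time.
\end{lemma}

\begin{proof}
By the implicit function theorem, it is enough to show that the final point
depends submersively on variations of $u$ supported in a small interval $I$ of
free times. Let $\eta$ be a variation of the curve $x(t)$, and let primes denote
$\nabla_t$. The variation of $\omega(v,w)$ is
\[
L\eta=\omega(\eta',w)+\omega(v,\eta'')+\omega(v,R(\eta,v)v).
\]
Suppose that $\omega(\eta,v)$ and $\omega(\eta,w)$ vanish identically.
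Differentiating these relations gives
$\omega(v,\eta'')=\omega(\eta',w)=-\omega(\eta,w')$. The curvature term equals
$2\omega(\eta,F(v))$ by (\ref{eq:F}). Hence
\[
L\eta=-2\omega(\eta,f).
\]
As $v,w,f$ are independent on $I$, the equation $L\eta=h$ can be solved there
algebraically, with the support of $\eta$ inside that of $h$.

Given a tangent vector to $\Sigma$ at the final point, let $\eta_1$ be the
solution of the linearisation of (\ref{eq:forced}), with $u$ fixed, which ends
at that vector. Then $L\eta_1=0$. Let $\chi(t)$ pass from $0$ to $1$ inside $I$.
Solve $L\eta_2=-L(\chi\eta_1)$ with $\eta_2$ supported in $I$, and put
$\eta=\chi\eta_1+\eta_2$. This variation vanishes before $I$, equals $\eta_1$
after $I$, and satisfies the linearised system with an extra force supported in
$I$. That force lies in $v^\perp$ because $L\eta=0$, so it comes from a
variation of $u$.
\end{proof}

\begin{proposition}\label{prop:closing}
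Every element of $\M_i$ can be approximated by elements having a null
characteristic $z:[0,T]\to\Sigma$ such that
\begin{itemize}
\item[(i)] $z(T)=\mu\cdot z(0)$ with $\mu>1$;
\item[(ii)] $v$ never vanishes and $x(t)$ traces an embedded closed curve once;
\item[(iii)] $v$ and $w$ are independent at some time.
\end{itemize}
\end{proposition}

\begin{proof}
For $z,z'\in\Sigma_1$, write $z\prec z'$ if some path leads from the ray $z$ to
the ray $z'$, has a free time, and has a control vanishing near both ends. This
relation is transitive, it is open by Lemma \ref{lem:joint}, and every point has
a successor. Cover $\Sigma_1$ by finitely many open sets $O_j$, with points
$z_j$ such that $z\prec z_j$ for all $z\in O_j$. Each $z_j$ lies in some $O_k$,
and then $z_j\prec z_k$. Following these relations leads to a cycle, so
$z\prec z$ for some $z$. We thus have a path with a free time and with
$z(T)=\mu\cdot z(0)$ for some $\mu>0$. We regard it as closed, by continuing it
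with its dilates.

Lemma \ref{lem:joint} lets us make any small change outside a short free
interval and close the path up again inside it. The set $\{v=0\}$ has
codimension $2n-1\ge3$ in $\Sigma$. By Sard's theorem, a generic small change of
the initial point of the remaining part makes it avoid this set. In closing up
we can also arrange that $\mu\neq1$. Reversing time if necessary, we have
$\mu>1$.

The closed curve $x(t)$ is now immersed. Divide it into short closed arcs such
that the union of any two consecutive arcs is embedded. This property survives
small changes, and we arrange that each arc has a free time in its interior.
Consider two arcs which are not adjacent. Using the free times in the two
neighbours of the first, we may replace it by the solution with the same control
and any nearby initial point, leaving the second arc unchanged. The projection
$\Sigma\to M$ is a submersion and $\dim M>2$, so a generic choice makes the two
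arcs disjoint. Disjointness is an open condition, so we can treat the finitely
many pairs in turn. The result is an embedded closed curve $\gamma$.

Finally, $\sigma(Z)=-2|v|^{-3}\omega(Z,f)$ is a smooth conormal field along
$\gamma$, of norm at most $2\epsilon$. By Lemma \ref{lem:perturb} and (P1), a
perturbation of size $O(\epsilon)$ turns our path into a null characteristic.
\end{proof}

\subsection{A lemma from control theory}

Let $G$ be a connected matrix group with Lie algebra $\mathfrak g$, and let
$I_0$ be a compact interval. For a smooth curve $X:I_0\to\mathfrak g$ and a
subinterval $I$, let $\Phi_I(X)\in G$ be the propagator of $k'=Xk$ across $I$.
Let $\mathcal C$ be a $C^\infty(I_0)$-module of such curves. Denote by $\Rea(I)$
the closure of the set of $\Phi_I(X)$, for $X\in\mathcal C$ supported in the
interior of $I$. Put
\[
\A=\{X\mid\Phi_I(X)\in\Rea(I)\text{ for all }I\},\qquad
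\G=\{X\mid sX\in\A\text{ for all }s\in\R\}.
\]

\begin{lemma}\label{lem:saturate}
The set $\G$ contains $\mathcal C$, is a $C^\infty(I_0)$-module, and is closed
under the pointwise bracket. If $X$ and $[X,X']$ belong to $\G$, then so does
$X'$.
\end{lemma}

\begin{proof}
Propagators depend continuously on $X$ in $L^1$, so $\mathcal C\subset\G$ and
$\A$ is closed under uniform limits. For consecutive intervals we have
$\Rea(I_2)\Rea(I_1)\subset\Rea(I_1\cup I_2)$. Switching rapidly between two
elements of $\A$ therefore shows that $\A$ is convex. It follows that $\G$ is a
closed linear space and that $\A+\G\subset\A$. Approximating functions by step
functions shows that $\G$ is a module.

Let $X\in\G$ and $Y\in\A$, and put $k(t)=\exp(sX(t))$. On $I=[t_0,t_1]$,
\[
\Phi_I\bigl(\Ad(k)Y+k'k^{-1}\bigr)=k(t_1)\Phi_I(Y)k(t_0)^{-1}.
\]
This is the limit, as $\delta\to0$, of the propagators obtained by using
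$-sX/\delta$ on $[t_0,t_0+\delta]$, then $Y$, and then $sX/\delta$ on
$[t_1-\delta,t_1]$. Hence $\Ad(k)Y+k'k^{-1}\in\A$.

If $Y\in\G$, we replace $Y$ by $Y/\delta$, multiply by $\delta$, and let
$\delta\to0$. This shows that $\Ad(k)Y\in\G$, and differentiating in $s$ gives
$[X,Y]\in\G$. Taking $Y=0$ instead, we find that $\A$ contains
\[
k'k^{-1}=sX'+\int_0^s(s-r)\Ad(e^{rX})[X,X']\,dr .
\]
If $[X,X']\in\G$, the integral lies in $\G$, so $sX'\in\A$ for all $s$.
\end{proof}

\subsection{The linearised flow}

Let $z(t)$ be as in Proposition \ref{prop:closing}, and let $I_0$ be an interval
on which $v$ and $w$ are independent. We identify the symplectic vector space
$T_{z(0)}\X$ with the space of solutions $\eta(t)$ of the linearisation of
(\ref{eq:char}).

For $\eta=h(t)v$, the linearised equation reduces to
\begin{equation}\label{eq:reparam}
h'''v+3h''w=0 .
\end{equation}
So $v$ and $tv$ are solutions. They correspond to $H_p$ and to the generator of
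the dilations. They span a plane $\Pi$, which is isotropic because $p=0$. By
(\ref{eq:reparam}), a solution which is tangent to the curve on some subinterval
of $I_0$ lies in $\Pi$. Let $\Pi^\perp$ be the symplectic orthogonal of $\Pi$.

\begin{proposition}\label{prop:control}
The perturbations (P2) supported over $I_0$ multiply the linearised flow on the
right by maps which preserve $\Pi$ and $\Pi^\perp$. The induced maps of
$\Pi^\perp/\Pi$ form a dense subset of $Sp(\Pi^\perp/\Pi)$.
\end{proposition}

\begin{proof}
For a section $Z$ of $v^\perp$ over $I_0$, let $l_Z(t)$ be the linear form
$\eta\mapsto\omega(Z(t),\eta(t))$ on $T_{z(0)}\X$. These forms vanish on $\Pi$.
By the remark after (\ref{eq:reparam}), their values on any subinterval span the
annihilator of $\Pi$. By (P2), the available Hamiltonians are the elements of
the module $\mathcal C$ generated by the products $l_Zl_{Z'}$, supported in the
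interior of $I_0$. Their flows preserve $\Pi$ and $\Pi^\perp$.

We restrict the $l_Z$ to curves in $W=(\Pi^\perp/\Pi)^*$. We apply Lemma
\ref{lem:saturate} to $G=Sp(\Pi^\perp/\Pi)$, whose Lie algebra is $S^2W$ with
the Poisson bracket. We must show that $\Rea(I_0)=G$.

As $n\ge2$, there are sections $Z_1,Z_2$ of $v^\perp$ with $\omega(Z_1,Z_2)=1$.
Put $\alpha=l_{Z_1}$ and $\beta=l_{Z_2}$. The forms $\alpha,\beta$ involve only
the variation of $x$, and their derivatives involve only those of $x$ and $v$.
By (\ref{eq:brackets}), all brackets among $\alpha,\beta,\alpha',\beta'$ vanish
except $\{\alpha',\beta'\}=1$. Differentiating these relations gives
\[
\{\alpha,\alpha''\}=\{\beta,\beta''\}=0,\qquad
\{\alpha,\beta''\}=\{\alpha'',\beta\}=-1 .
\]

\emph{First step: $\alpha'^2$, $\beta'^2$ and $\alpha'\beta'$ belong to $\G$.}
We write $\equiv$ for equality modulo $\G$. The curves $\alpha^2$,
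$\alpha\beta$, $\beta^2$ lie in $\mathcal C$ and commute with their derivatives.
So $\G$ contains $\alpha\alpha'$, $\beta\beta'$ and $\alpha'\beta+\alpha\beta'$.
The derivative of $\alpha\alpha'$ is
\[
Q_1=\alpha'^2+\alpha\alpha'' .
\]
Since $\{\alpha\alpha',Q_1\}=\{\alpha',\alpha''\}\alpha^2\equiv0$, we have
$Q_1\in\G$. Next $\{Q_1,\beta\beta'\}\equiv2\alpha'\beta-\alpha\beta'$, so
$\alpha'\beta$ and $\alpha\beta'$ both lie in $\G$. The derivative of
$\alpha'\beta$ is
\[
Q_2=\alpha''\beta+\alpha'\beta' .
\]
The bracket $\{\alpha'\beta,Q_2\}$ is a combination of $\beta^2$ and
$\alpha'\beta$, so $Q_2\in\G$. Finally
$\{Q_1,Q_2\}\equiv2\alpha'^2-\alpha\alpha''$, and adding $Q_1$ gives
$\alpha'^2\in\G$. By symmetry $\beta'^2\in\G$, and then
$4\alpha'\beta'=\{\alpha'^2,\beta'^2\}\in\G$.

\emph{Second step.} Consider the modules of smooth curves in $W$ which contain
$\alpha'$ and $\beta'$, and in which the product of any two elements lies in
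$\G$. By the first step and Zorn's lemma there is a maximal one, $\U$. We claim
that, for any smooth curve $\zeta$ in $W$,
\begin{equation}\label{eq:absorb}
\alpha_1,\alpha_2\in\U,\quad\{\alpha_1,\alpha_2\}=1,\quad\alpha_1\zeta\in\G
\qquad\Longrightarrow\qquad\zeta\in\U .
\end{equation}
Indeed $\{\alpha_2^2,\alpha_1\zeta\}\equiv-2\alpha_2\zeta$, so
$\alpha_2\zeta\in\G$. For any $\alpha_3\in\U$ we then have
$\{\alpha_3\alpha_2,\alpha_1\zeta\}\equiv-\alpha_3\zeta$, and lastly
$\{\alpha_1\zeta,\alpha_2\zeta\}\equiv\zeta^2$. So $\zeta\in\U$ by maximality.

For $\alpha_1,\alpha_2$ as in (\ref{eq:absorb}), the bracket
$\{\alpha_1^2,\alpha_1\alpha_1'\}$ is a multiple of $\alpha_1^2$. Hence
$\alpha_1\alpha_1'\in\G$ and $\alpha_1'\in\U$. Adding a large constant multiple
of $\alpha'$ to any element of $\U$ makes its bracket with $\beta'$ nowhere
zero. It follows that $\U$ is stable under differentiation.

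Since $\alpha'\alpha\in\G$, (\ref{eq:absorb}) gives $\alpha\in\U$. Since
$\{\alpha,-\beta''\}=1$ and $\alpha\,l_Z\in\mathcal C$, it then gives
$l_Z\in\U$ for every $Z$.

Take a subinterval on which the space of values of $\U$ has maximal dimension.
That space is constant there, since $\U$ is stable under differentiation. It
contains all the $l_Z(t)$, so it is $W$. On a smaller interval $I$, every smooth
curve in $S^2W$ therefore agrees with an element of $\G$. As $G$ is connected,
$\Rea(I)=G$, and so $\Rea(I_0)=G$.
\end{proof}

\subsection{Generic failure of self-adjointness}

\begin{theorem}\label{thm:generic}
Let $M$ be compact of dimension at least four, and let $i\in\{1,2,3\}$. There is
an open dense subset of $\M_i$ on which, for every $\Mpc$-structure and every
choice of the $U(1)$-connection, both deficiency indices of the symplectic Dirac
operator are infinite. On this subset $D$ is not essentially self-adjoint, and
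neither $\Dbar-z$ nor $D^*-z$ is Fredholm for any $z\in\C$.
\end{theorem}

\begin{proof}
The last assertion follows from the first, since the Fredholm property is open
in $z$ and is preserved by taking adjoints. By Theorem \ref{thm:escape}, it is
enough to show that the elements which admit an escape function form an open
dense set. Openness is clear, as the definition consists of strict inequalities
on compact subsets of $\{\lambda=1\}$, and $p$ and $H_p$ vary continuously.

For density, start from a characteristic as in Proposition \ref{prop:closing}.
It projects to a periodic orbit in $\Sigma_1$. Let $\Psi$ be the linearised flow
over $[0,T]$, followed by the differential of the dilation by $\mu^{-1}$. It
preserves the flag
\[
\Pi\subset\Pi^\perp\subset T_{z(0)}\Sigma ,
\]
and the linearised Poincar\'e map of the periodic orbit is the map which $\Psi$
induces on $T_{z(0)}\Sigma/\Pi$.

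Let $\theta$ be the contraction of the symplectic form of $\X$ with the
generator of the dilations. The Lie derivative of $\theta$ along $H_p$ is a
multiple of $dp$, so the flow preserves $\theta|_\Sigma$. The kernel of $\theta$
in $T_{z(0)}\Sigma$ is $\Pi^\perp$. Hence $\Psi$ acts on the line
$T_{z(0)}\Sigma/\Pi^\perp$ by $\mu^{-2}$, and this remains so after a
perturbation (P2). On $\Pi^\perp/\Pi$ the map $\mu\Psi$ is symplectic. By
Proposition \ref{prop:control} and Lemma \ref{lem:perturb}, an arbitrarily small
perturbation in $\M_i$ brings it as close as we wish to the identity. All
eigenvalues of the Poincar\'e map then have modulus less than one.

The periodic orbit is now a hyperbolic sink. It has a smooth Lyapunov function
$h\ge0$, defined near it in $\Sigma_1$ and vanishing only on it, with $H_ph<0$
elsewhere. Since $\mu>1$, the derivative of $\log\lambda$ has positive mean
along the orbit. Multiplying $\lambda$ by a suitable positive function on
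$\Sigma_1$, we obtain a positive function $\lambda_1$ of degree one with
$H_p\lambda_1>0$ near the orbit. For small $\delta>0$, the function
$a=\lambda_1(\delta-h)$ satisfies $H_pa>0$ on $\{h\le\delta\}$. Extend it to
$\Sigma$ so that it is negative elsewhere, and then homogeneously to
$\X\setminus0$. This is an escape function.
\end{proof}

\section{K\"ahler manifolds and surfaces}

\subsection{Holomorphic sectional curvature}

Let $M$ be K\"ahler, with its Levi-Civita connection. Put
$Q(v)=g(R(v,Jv)Jv,v)$, which is $|v|^4$ times the holomorphic sectional
curvature. Equation (\ref{eq:F}) and the symmetries of the curvature give
\[
g(F(v),Z)=-\half g(R(v,JZ)Jv,v)=-\tfrac18\,dQ_v(Z),
\]
where $dQ$ is the differential along the fibre. Hence
\begin{equation}\label{eq:virial}
H_p\,g(v,w)=|w|^2-\half Q(v),\qquad
H_p\bigl(|w|^2+\tfrac14Q(v)\bigr)=\tfrac14(\nabla_vQ)(v).
\end{equation}

\begin{theorem}\label{thm:kahler}
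Let $M$ be a compact K\"ahler manifold, with any $\Mpc$-structure and any
$U(1)$-connection.
\begin{itemize}
\item[(i)] If the holomorphic sectional curvature is negative, all the
conclusions of Theorem \ref{thm:sub} hold. This includes the compact quotients
of bounded symmetric domains.
\item[(ii)] If $M$ is a Hermitean symmetric space of compact type, $D$ is
essentially self-adjoint.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), (\ref{eq:virial}) shows that the derivative of $g(v,w)$ along
$\lambda^{-1}H_p$ is at least $c\lambda^3$. On a bounded null characteristic,
$g(v,w)$ would be bounded, so $\lambda^3$ would be integrable for the time of
this flow. Then $\lambda$, and with it $g(v,w)$, would tend to zero along
sequences of times going to $+\infty$ and to $-\infty$. This is impossible for a
strictly increasing function.

In case (ii) we have $\nabla Q=0$, and $Q(v)>0$ for $v\neq0$. Proposition
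\ref{prop:esa} applies to $E=|w|^2+\frac14Q(v)$.
\end{proof}

\begin{remark}
For $n\ge2$ the Fubini--Study metric on $\C P^n$ thus has an essentially
self-adjoint Dirac operator, but by Theorem \ref{thm:generic} it is a $C^2$
limit of K\"ahler metrics which do not. In particular, positive holomorphic
sectional curvature does not imply essential self-adjointness. The finiteness of
the smooth kernel in (i) does not extend to $\C P^n$, where that kernel is
infinite dimensional by \cite{CGLR}.
\end{remark}

\subsection{Surfaces}

\begin{theorem}\label{thm:surface}
Let $M$ be a closed oriented Riemannian surface, with its area form, any
$\Mpc$-structure and any $U(1)$-connection.
\begin{itemize}
\item[(i)] If the geodesic flow is Anosov, all the conclusions of Theorem
\ref{thm:sub} hold for the Levi-Civita connection.
\item[(ii)] If every geodesic contains a pair of conjugate points, for instance
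if the curvature is positive, then $D$ is essentially self-adjoint for all
torsion-free symplectic connections in a $C^1$ neighbourhood of the Levi-Civita
connection.
\end{itemize}
\end{theorem}

\begin{proof}
For the Levi-Civita connection, $F(v)=-\half K|v|^2v$, where $K$ is the Gauss
curvature. On $\Sigma$ the vectors $v$ and $w$ are collinear. So a null
characteristic has the form $x(t)=\gamma(s(t))$, where $\gamma$ is a unit speed
geodesic and $\dddot s=-\half K\dot s^3$.

Let $Y$ be the solution of the Jacobi equation $Y''+KY=0$ along $\gamma$ for
which
\[
Y(s(t))=\half\dot s^2,\qquad Y'(s(t))=\ddot s
\]
at one time. These equalities then hold at all times, because both sides satisfy
the same linear system in $t$. The function $Y$ is not identically zero, so its
zeros are simple. Thus $s(t)$ sweeps out the closure of one component of
$\{Y>0\}$, turning back at its finite end points, and $\lambda^4=4Y^2+Y'^2$.

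An Anosov surface has no conjugate points. On it, no non-zero solution $Y$ is
bounded on $\R$, and one which has a zero is unbounded on both sides of that
zero \cite{Kli,Ebe}. So no null characteristic is bounded, which proves (i).

In case (ii), by compactness, all geodesic segments of some fixed length contain
a pair of conjugate points. By Sturm's theorem the components of $\{Y>0\}$ are
then bounded. So every null characteristic meets $\{v=0\}$ in the future and in
the past. This set defines a compact hypersurface of $\Sigma_1$, and the flow is
transverse to it because $\nabla_tv=w\ne0$ there. The property of meeting it
therefore persists for $C^1$-close connections.

The involution $\iota$ fixes $\{v=0\}$ pointwise, so a characteristic is
symmetric about each time at which $v=0$. Every null characteristic is thus
periodic in $\X$, and passes alternately through two points of $\{v=0\}$. Let
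$E$ be the sum of the values of $\lambda$ at these two points. It is smooth by
transversality, and it is a positive first integral of degree one. Proposition
\ref{prop:esa} applies.
\end{proof}

Part (ii) shows that Theorem \ref{thm:generic} is false in dimension two.

\subsection{The example of a hyperbolic surface}\label{sec:example}

We end with a direct check which uses no symbolic calculus. Let $M$ be a closed
surface of curvature $-1$. Take the basic $\Mpc$-structure of \cite{CGLR}, with
the connection induced by the Levi-Civita connection, so that spinor fields of
degree zero are functions. Write $D=D'+D''$, where $D'$ raises the degree by one
and $D''$ is its formal adjoint. In degree $l$, the operator $D'$ is a constant
times $\sqrt{l+1}$ times the Maass raising operator.

Let $\psi_0$ be a unit eigenfunction of the Laplacian with eigenvalue
$\kappa>0$, and let $\psi_l$ be $(D')^l\psi_0$ normalised. The commutation
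relations of the Maass operators give
\[
D\psi_l=a_l\psi_{l+1}+a_{l-1}\psi_{l-1},\qquad
a_l^2=\half(l+1)\bigl(\kappa+l(l+1)\bigr).
\]
The closed span of the $\psi_l$ reduces $D$, which acts on it as a Jacobi matrix
with zero diagonal. We have $\sum1/a_l<\infty$, and $a_{l-1}a_{l+1}\le a_l^2$
for large $l$. By Berezanski\u{\i}'s test \cite[Chapter 1, Addenda]{Akh}, such a
matrix has deficiency indices $(1,1)$. Each eigenfunction in an orthonormal
basis, other than the constant one, therefore contributes one to the deficiency
indices of $D$.

The two behaviours of the kernel in Theorem \ref{thm:sub} are also visible here.
The solution $\sum x_l\psi_l$ of $D\psi=0$ has $x_l=0$ for odd $l$ and
$x_{l+1}=-(a_{l-1}/a_l)x_{l-1}$. So $|x_l|$ is of order $l^{-3/4}$ for even $l$,
and this harmonic spinor field is square integrable but not smooth.

\end{document}
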